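\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{Sparse random matrices:\\ the density of states across the band edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the density of states of sparse random matrices of large
mean connectivity $p$, up to a factor that tends to one, from inside the
band, through its edge and into the tail. A single formula covers the
three regions. The square-root edge is rounded over an exponentially
small width, close to $0.179\,p\,(e/4)^p$, with the profile
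$\Im\sqrt{\xi+i}$. In the tail, the single defect approximation places
the peaks correctly, but it misses their width and underestimates their
weight by an explicit factor that diverges at the edge. The results are
proved by deforming the contour in the integral equation of Rodgers and
Bray, with bounds on all remainders.
\end{abstract}

\section{Introduction}

Sparse random matrices describe hopping on disordered networks, the
couplings of dilute spin glasses and the adjacency structure of random
graphs. In the simplest ensemble a row contains on average $p$ entries
equal to $\pm1$, and the size $N$ diverges at fixed $p$. The limiting
density of states approaches a semi-circle when $p\to\infty$, but its
support is unbounded for every finite $p$~\cite{RB,BG}. The spectrum thus
consists of a band and of two tails. This article is about how they join.

Rodgers and Bray~\cite{RB} reduced the problem to a nonlinear integral
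equation, which was later derived by supersymmetry~\cite{MF} and then
rigorously~\cite{KSV,BL}; see~\cite{Evnin} for a review. They extracted
from it an expansion of the band in powers of $1/p$ and the decay
$(ep/\mu^2)^{\mu^2}$ at very large eigenvalues $\mu$. Semerjian and
Cugliandolo~\cite{SC} applied the scheme of Biroli and
Monasson~\cite{BM} to obtain an approximation for large $p$ at all $\mu$.
Their effective medium approximation ({\sc ema}) gives a band with a sharp
edge. Their single defect approximation ({\sc sda}) adds one delta peak for
each connectivity larger than about $2p$. They had no bound on the error,
and they found that the peaks were far too light to account for their
numerical data. A further level of approximation was studied
in~\cite{Slanina}.

Rigorous results are available on either side of the edge. The $1/p$
expansion of the moments was established in~\cite{EM,HP}; it is blind to
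terms exponentially small in $p$. For finite matrices with $p$ of order
$\ln N$, sites of connectivity $\alpha p$ produce outlying eigenvalues when
$\alpha>2$~\cite{ADK1,TY}. The work closest to ours is that of Alt, Ducatez
and Knowles~\cite{ADK2}. For $(\ln\ln N)^4\ll p\lesssim\ln N$ they proved
that the extreme eigenvalues form a Poisson process whose intensity is a
mixture of Gaussians. Their assumptions keep these eigenvalues away from
the edge by at least a small negative power of $p$. Hiesmayr and
McKenzie~\cite{HM} treated the extreme eigenvalues at constant $p$. We know
of no earlier description of the region where the band turns into the tail.

Here we obtain the limiting density of states with relative error $o(1)$
as $p\to\infty$, uniformly across this region and along the tail. Near the
edge the result holds on exponentially short intervals. Away from the edge
it has the same form as the intensity in~\cite{ADK2}, although it concerns
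a different order of limits. Section~\ref{definitions} gives the
definitions and the statement. In Section~\ref{equation} we set up the
integral equation, and in Section~\ref{solution} we solve it on a deformed
contour. Section~\ref{control} bounds the difference between this solution
and the true one. In Section~\ref{density} we deduce the density of states
and compare it with the {\sc sda}.

\section{Definitions and result}
\label{definitions}

Let $J$ be a symmetric $N\times N$ matrix with zero diagonal. Its entries
above the diagonal are independent and equal to $1$, $-1$ and $0$ with
probabilities $ap/N$, $(1-a)p/N$ and $1-p/N$. We measure eigenvalues in the
variable $E=\mu/\sqrt p$, and call $\nu$ the limit of their averaged
distribution as $N\to\infty$.

We use the following known facts~\cite{BG,KSV,BL}. The measure $\nu$
exists, is even and does not depend on $a$. For $\Im z>0$,
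\[
m(z):=\int\frac{d\nu(E)}{z-E}=\E\,g ,
\]
where $g=g(z)$ is the resolvent at the root of a Poisson Galton--Watson
tree. It is continuous in $z$, satisfies $\Im g<0$ and $|g|\le1/\Im z$,
and has the same law as $1/Y$, where
\begin{equation}
Y=z-\frac1p\sum_{i=1}^{k}g_i .
\label{cavity}
\end{equation}
Here $k$ is Poisson with mean $p$ and the $g_i$ are independent copies of
$g$, independent of $k$.

For $x\ge2$ define $b\ge1$ by $x=b+1/b$, and set
\begin{equation}
\alpha=1+b^2,\qquad h=\alpha\ln\alpha-\alpha+1,\qquad
s=\frac{\sqrt\alpha}{\alpha-1},\qquad \kappa=\alpha p+x^2 .
\label{parameters}
\end{equation}
Let $\varphi_s$ be the centred Gaussian density of variance $s^2$, and let
\[
\Theta_s(y)=\sum_{k\in\mathbb Z}\varphi_s(k-y)
=\sum_{n\in\mathbb Z}e^{-2\pi^2s^2n^2+2\pi iny}.
\]
We define a width
\begin{equation}
\Gamma(x)=(\alpha-1)\sqrt{\frac{2\pi p}{\alpha}}\;\alpha^{-x^2}\,
e^{(s\ln\alpha)^2/2}\;\Theta_s(\kappa-s^2\ln\alpha)\;e^{-ph}.
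\label{Gamma}
\end{equation}
For $x<2$ we put $\Gamma(x)=\Gamma_*$, where
\begin{equation}
\Gamma_*:=\Gamma(2)=\frac{\sqrt\pi}{16}\,e^{(\ln2)^2}\,
\Theta_{\sqrt2}(2p-2\ln 2)\,\sqrt p\,\Big(\frac e4\Big)^p
\approx0.179\,\sqrt p\,\Big(\frac e4\Big)^p .
\end{equation}
The function $\Theta_{\sqrt2}$ differs from $1$ by less than $10^{-16}$.

\begin{theorem}
There are a constant $\delta_0>0$ and a number
$E_*(p)=2+1/p+O(p^{-2})$ with the following property. Let
\begin{equation}
\varrho(x)=\frac1{2\pi}\Im\sqrt{x^2-4+4i\,\Gamma(x)}
\label{main}
\end{equation}
with the principal square root, and fix $X>2$. Then, as $p\to\infty$,
\[
\nu\big(\{E:\ 2E/E_*\in I\}\big)=(1+o(1))\int_I\varrho(x)\,dx ,
\]
uniformly over all intervals $I$ such that either
\begin{itemize}
\item[(i)] $I\subset[2-\delta_0,2+\delta_0]$ and $|I|\ge e^{-0.45p}$, or
\item[(ii)] $I\subset[2-\delta_0,X]$ and $|I|\ge1/(p\ln p)$.
\end{itemize}
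\end{theorem}

Some lower bound on $|I|$ is needed, since $\nu$ has a dense set of
atoms~\cite{BG}. As $h=2\ln2-1=0.386\ldots$ at $x=2$, the intervals in (i)
can be much shorter than $\Gamma_*$. The theorem therefore resolves the
edge: for fixed $\xi_1<\xi_2$,
\begin{equation}
\lim_{p\to\infty}\Gamma_*^{-3/2}\,
\nu\big([E_*+\xi_1\Gamma_*,\,E_*+\xi_2\Gamma_*]\big)
=\frac1\pi\int_{\xi_1}^{\xi_2}\Im\sqrt{\xi+i}\;d\xi .
\label{crossover}
\end{equation}
The profile behaves as $|\xi|^{1/2}$ on the side of the band and as
$\frac12\xi^{-1/2}$ on the side of the tail. The number $E_*$ is
constructed in Eq.~(\ref{Estar}).

\section{Integral equation}
\label{equation}

\subsection{Defects at the band edge}

We begin with a qualitative argument, which is not used in the proof. To
leading order $\zeta=z-m$ satisfies $z=\zeta+1/\zeta$, and the edge is the
critical point $\zeta=1$ of this map. At the edge the denominator
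(\ref{cavity}) vanishes on sites with about $2p$ neighbours, whose density
is of order $(e/4)^p$. These resonant sites add a small imaginary term to
the equation, which becomes $z-E_*=(\zeta-\zeta_*)^2-i\Gamma_*$. The branch
point then moves below the real axis, and this gives (\ref{crossover}).

The defects cannot be treated as a small correction to the medium here,
because the response of the medium diverges at the edge. We avoid this
divergence by using $\zeta$, and not $z$, as the independent variable.

\subsection{Method and definitions}

Let $B(w)=\sum_{k\ge0}w^k/(k!(k+1)!)=I_1(2\sqrt w)/\sqrt w$. Poisson's
integral for $I_1$ gives $|B(w)|\le e^{2|\Re\sqrt w|}$. Integrating term by
term along any ray from $0$ on which $e^{-\zeta\lambda}$ decays, one finds
\begin{equation}
u\int B(u\lambda)e^{-\zeta\lambda}d\lambda=e^{u/\zeta}-1,\qquad
\int\lambda B(u\lambda)e^{-\zeta\lambda}d\lambda=\zeta^{-2}e^{u/\zeta}.
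\label{bessel}
\end{equation}
For a complex measure $\omega$, of total variation $|\omega|$, we write
\[
K\omega(\lambda)=\lambda\int\big[B(\lambda\lambda'/p)-1\big]\,
d\omega(\lambda').
\]
When $\omega$ is $\Psi\,d\lambda$ on an oriented contour $\mathcal C$, we
write $K_{\mathcal C}\Psi$ instead.

By (\ref{cavity}), the function $\Psi(\lambda)=\E\,e^{-\lambda Y}$ equals
$\exp\{-z\lambda+p(\E\,e^{\lambda g/p}-1)\}$. Apply the first identity in
(\ref{bessel}) to $e^{u/Y}$ and average. With $\zeta=z-m$ this gives
\begin{equation}
\Psi(\lambda)=\exp\big(-\zeta\lambda+K_{[0,-i\infty)}\Psi(\lambda)\big),
\qquad m=\int_0^{-i\infty}\Psi\,d\lambda ,
\label{RBeq}
\end{equation}
which is the equation of~\cite{RB}.

We shall move the contour so that it runs along the real axis up to a
saddle point and then turns downward. The first piece gives a real
contribution and the second an exponentially small complex one. This is the
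device used for the decay of metastable states~\cite{Langer}. Rodgers and
Bray also used a saddle point in their limit $\mu\to\infty$.

Fix $b_{\max}$ and a base point $b\in[1,b_{\max}]$, with $x,\alpha,h,s$ as
in (\ref{parameters}). Put
\[
\theta=b\ln\alpha,\qquad \Phi(t)=e^{t/b}-1-xt,\qquad
U=p^{0.52},\qquad V=pU .
\]
The function $\Phi$ is convex, vanishes at $0$ and has its minimum $-h$ at
$\theta$. Hence $\Phi(t)\le-ht/\theta$ on $[0,\theta]$. Let $\cR$ be the
rectangle of points $p(t-iy)$ with $0\le t\le\theta$ and $0\le y\le U$. Its
sides are
\[
\cL:0\to\theta p,\quad \cH:\theta p\to\theta p-iV,\quad
\cH':\theta p-iV\to-iV,\quad \cI:0\to-iV .
\]
For two points of $\cR$, the number
$w=\lambda\lambda'/p=p(t-iy)(t'-iy')$ satisfies
$|w|+\Re w\le p(2tt'+ty'+t'y)\le CpU$. Thus $|\Re\sqrt w|\le Cp^{0.76}$,
and
\begin{equation}
\sup_{\cR}|K\omega|\le e^{p^{0.77}}|\omega|
\qquad\mbox{for every $\omega$ supported in $\cR$.}
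\label{kernel}
\end{equation}

Throughout, $p$ is large, all estimates are uniform in $b$, and $C,c$ are
positive constants. Three small parameters $r_0,\delta,\delta_1$ are chosen
in this order. The constants in Lemmas~\ref{fixed}--\ref{high} do not
depend on $\delta$, so $\delta$ may be decreased when needed.

\section{Solution on the deformed contour}
\label{solution}

In this Section $\zeta$ is a free parameter with $|\zeta-b|<\delta$.

\subsection{The real segment}

We first treat everything outside $\cL$ as a source. A measure $\omega$ on
$\cR$ is called \emph{small} if $|\omega|\le e^{-p^{0.9}}$. We use the norms
\[
\|\Psi\|=\int_\cL e^{3\sqrt{\theta\lambda}}\,|\Psi(\lambda)|\,d\lambda,
\qquad |\omega|_*=\int e^{C_1|\lambda|/p}\,d|\omega|(\lambda),
\]
where $C_1$ is a large constant.

\begin{lemma}
\label{fixed}
For small $\omega$, the equation
\begin{equation}
\Psi^\omega=\exp\big(-\zeta\lambda+K_\cL\Psi^\omega+K\omega\big)
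\label{source}
\end{equation}
has a unique solution in the ball $\|\Psi-e^{-b\lambda}\|\le r_0$. It lies
in the ball of radius $r_0/2$ and is holomorphic in $\zeta$ and $\omega$.
Extend it to all complex $\lambda$ by (\ref{source}), and put
\[
M(\zeta)=\int_\cL\Psi^0d\lambda,\qquad Z(\zeta)=\zeta+M(\zeta),\qquad
R(\omega)=\int_\cL(\Psi^\omega-\Psi^0)\,d\lambda+\int d\omega .
\]
\begin{itemize}
\item[(i)] $M$ is real for real $\zeta$, and
$M=\zeta^{-1}+p^{-1}\zeta^{-5}+O(p^{-2})$.
\item[(ii)] If $\omega$ is replaced by a small $\omega'$, then
$R(\omega)$, and the exponent in (\ref{source}) at any point of $\cR$,
change by at most $e^{p^{0.8}}|\omega-\omega'|$.
\item[(iii)] $R(\omega)=\int W(\lambda/p)\,d\omega+O(|\omega|_*/p)$, where
$W(u)=1+\zeta^{-2}(e^{u/\zeta}-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|u|\le2\theta$ and $\lambda'\ge0$ one has
$|B(u\lambda')-1|\le C|u|e^{3\sqrt{\theta\lambda'}}$. Therefore
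\begin{equation}
|K_\cL\Psi(\lambda)|\le C\,\|\Psi\|\,|\lambda|^2/p
\qquad\mbox{for }|\lambda|\le2\theta p .
\label{quadratic}
\end{equation}
For $\Psi=e^{-b\lambda}$ and $t\ge0$, positivity and (\ref{bessel}) give
$K_\cL\Psi(pt)\le p(e^{t/b}-1-t/b)$. So for $\Psi$ in the ball and
$\lambda\in\cL$, the real part of the exponent in (\ref{source}) is at most
\[
p\,\Phi(\lambda/p)+(\delta+Cr_0)\lambda+o(1)\le-c\lambda+o(1),
\]
provided $r_0$ and $\delta$ are small. The right-hand side of
(\ref{source}) then differs from $e^{-b\lambda}$ by at most
$2e^{-c\lambda}(\delta\lambda+C\lambda^2/p+o(1))$. This has norm at most
$C\delta+o(1)\le r_0/2$. By (\ref{quadratic}) the map is a contraction, with
constant $C/p$. Existence and uniqueness follow, and the iterates show that
the solution is holomorphic, and real when $\zeta$ is real and $\omega=0$.
With (\ref{kernel}), the contraction also gives
$\|\Psi^\omega-\Psi^{\omega'}\|\le Ce^{p^{0.77}}|\omega-\omega'|$. A second
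use of (\ref{kernel}) proves (ii).

Let $\ell=K_\cL\Psi^0$. By (\ref{quadratic}),
$\Psi^0=e^{-\zeta\lambda}+O(\lambda^2e^{-c\lambda}/p)$ on $\cL$, so that
$m_2:=\int_\cL\lambda\Psi^0d\lambda=\zeta^{-2}+O(1/p)$. Since
$B(w)=1+w/2+\cdots$, Cauchy's estimates give, for $|\lambda|\le\theta p$,
\begin{equation}
\ell=\frac{m_2\lambda^2}{2p}+O\Big(\frac{|\lambda|^3}{p^2}\Big),\qquad
\ell'=O\Big(\frac{|\lambda|}p\Big),\qquad
\ell''=\frac{m_2}p+O\Big(\frac{|\lambda|}{p^2}\Big).
\label{ell}
\end{equation}
Integrating $\Psi^0=e^{-\zeta\lambda+\ell}$ yields
$M=\zeta^{-1}+m_2\zeta^{-3}/p+O(p^{-2})$, which is (i).

For (iii), the difference $D=\Psi^\omega-\Psi^0$ satisfies
\[
D=\Psi^0\,(K_\cL D+K\omega)\,\big(1+O(e^{-p^{0.85}})\big).
\]
The bound $|B(u\lambda)|\le e^{2\sqrt{|u|\lambda}}$ gives
$\|\Psi^0K\omega\|\le C|\omega|_*$, and (\ref{quadratic}) gives
$\|\Psi^0K_\cL D\|\le C\|D\|/p$. Hence
$\|D-\Psi^0K\omega\|\le C|\omega|_*/p$. In $\int_\cL\Psi^0K\omega\,d\lambda$
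we may replace $\Psi^0$ by $e^{-\zeta\lambda}$ and $\cL$ by $[0,\infty)$,
with the same error. The second identity in (\ref{bessel}) completes the
proof.
\end{proof}

\subsection{Continuation to complex arguments}

Off the real segment we have
\begin{equation}
\Psi^0(pu)=\exp p\big[F(u)-1-uZ\big],\qquad
F(u)=1+u\int_\cL B(u\lambda)\Psi^0(\lambda)\,d\lambda .
\label{PsiF}
\end{equation}
The function $F$ plays the role of $\E\,e^{ug}$. It has a Gaussian form.

\begin{lemma}
\label{gauss}
For $|u|\le2U$,
\begin{equation}
F(u)=\exp\Big[uM+\frac{u^2}{2p\zeta^6}
+O\big((1+|u|^2)\,p^{-1.4}\big)\Big].
\label{gaussform}
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi=e^\ell$, $\tau=u/\zeta^2$, $L=p^{0.02}$ and
$n=\lfloor p^{0.7}\rfloor$. By (\ref{ell}),
$|\phi(\tau)|^{\pm1}\le e^{CL^2}$, and
$|\phi(\tau+v)|\le e^{Ck}|\phi(\tau)|$ when $|v|=\sqrt{kp}/L$ with
$1\le k\le n$. Hence
\begin{equation}
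|\phi^{(k)}(\tau)|/k!\le|\phi(\tau)|\,\big(CL/\sqrt{kp}\,\big)^k .
\label{derivs}
\end{equation}
Let $P$ be the Taylor polynomial of $\phi$ at $\tau$ of degree $n$. For
$0\le\lambda\le p^{0.7}$, Cauchy's estimate on a circle of radius $p^{0.8}$
gives $|\phi-P|\le e^{-p^{0.7}}$. For $\lambda\ge p^{0.7}$,
Eq.~(\ref{derivs}) and $k^{-k/2}\le n^{k/2}/k!$ give
$|P|\le\exp(CL^2+Cp^{-0.13}\lambda)$.

Since $2\sqrt{|u|\lambda}\le c\lambda/2+C|u|$, we may therefore replace
$\Psi^0$ in (\ref{PsiF}) by $e^{-\zeta\lambda}P(\lambda)$, and $\cL$ by
$[0,\infty)$, with an error $O(e^{-cp^{0.7}})$. We keep $P$ fixed,
differentiate (\ref{bessel}) in $\zeta$ and use
$P(0)=1+O(e^{-p^{0.7}})$. This gives
\[
F(u)=P(\partial_v)\,e^{u/(\zeta-v)}\big|_{v=0}+O(e^{-cp^{0.7}}).
\]
Now $e^{u/(\zeta-v)}=e^{u/\zeta}e^{\tau v}\sum_kc_kv^k$, where the series is
that of $\exp(\tau v^2/(\zeta-v))$. The main term is thus
$e^{u/\zeta}\sum_{k\le n}c_k\phi^{(k)}(\tau)$.

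We have $c_0=1$, $c_1=0$ and $c_2=\tau/\zeta$. Cauchy's estimate on the
circle of radius $\frac14\min(1,\sqrt{k/|\tau|})$ gives
$|c_k|\le C^k(1+|\tau|/k)^{k/2}$. By (\ref{derivs}),
\[
|c_k\phi^{(k)}(\tau)|\le|\phi(\tau)|\,
\big(CL\sqrt{(k+|\tau|)/p}\,\big)^k ,
\]
and the bracket is at most $Cp^{-0.13}$. The terms with $k\ge3$ therefore
sum to $|\phi(\tau)|\,O((1+|u|^2)p^{-1.44})$. By (\ref{ell}), the term $k=2$
is $\phi(\tau)[u/(p\zeta^5)+O((1+|u|^2)p^{-1.44})]$, and
$\ell(\tau)=u^2/(2p\zeta^6)$ up to the same error. The additive error is
negligible because $|e^{u/\zeta}\phi(\tau)|\ge e^{-CU}$. Taking logarithms
and using Lemma~\ref{fixed}(i) proves (\ref{gaussform}).
\end{proof}

\subsection{The saddle points}

We call $\zeta$ \emph{admissible} if $|\zeta-b|<\delta$, $\Im\zeta>-1/p$ and
$\Im Z(\zeta)>-1/p$. Let $\omega_1$ be the measure $\Psi^0d\lambda$ on $\cH$,
and let $R_1(\zeta)=R(\omega_1)$. We also need the function
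\begin{equation}
q(\zeta)=\frac{\zeta^4+2\zeta^2+2}{2\zeta^3},\qquad\mbox{for which}\quad
(1-\zeta^{-2})\,q(\zeta)=\frac{\zeta+\zeta^{-1}}2-\zeta^{-5}.
\label{q}
\end{equation}
By Lemma~\ref{fixed}(i),
\begin{equation}
Z\big(b+q(b)/p\big)=x\big(1+1/(2p)\big)+O(p^{-2}).
\label{Zq}
\end{equation}

\begin{lemma}
\label{saddle}
(i) For admissible $\zeta$ the source $\omega_1$ is small, $R_1$ is
holomorphic, and
\begin{equation}
|\omega_1|_*+|R_1|\le Cp\,e^{-ph+Cp|\zeta-b|}\le e^{-cp}.
\label{R1bound}
\end{equation}
Moreover $|\Psi^0|\le e^{-p/2-V\Im Z}$ on $\cH'$.

(ii) If $\zeta$ is real and $\zeta=b+q(b)/p+o(1/p)$, then
\[
-\Im R_1(\zeta)=(1+o(1))\,\Gamma(x)/b .
\]
\end{lemma}

\begin{proof}
(i) Admissibility implies $\Im M\le C/p$. For $pu=p(t-iy)\in\cR$,
Lemma~\ref{gauss} then gives $|F(u)|\le\exp[t\Re M+(C-cy^2)/p]$. On $\cH'$
this is $o(1)$, and the last claim follows from (\ref{PsiF}). On $\cH$ it
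gives
\begin{equation}
|\Psi^0(pu)|\le C\exp\big[-ph+Cp|\zeta-b|+y-c\min(y^2,p)\big].
\label{onH}
\end{equation}
As $y\le U=o(p)$, integration bounds $|\omega_1|_*$ as claimed, if $\delta$
is small. The bound on $R_1$ follows from Lemma~\ref{fixed}(iii).

(ii) We have $d\lambda=-ip\,dy$ on $\cH$, and $\Psi^0$ and $W$ are real on
the real axis. Lemma~\ref{fixed}(iii) and (\ref{R1bound}) give
\begin{equation}
-\Im R_1=\frac p2\int_{-U}^{U}W(u)\,\Psi^0(pu)\,dy+O(e^{-ph}),
\qquad u=\theta-iy .
\label{ImR}
\end{equation}
By (\ref{onH}) the range $|y|>\ln p$ is negligible. For $|y|\le\ln p$, the
argument of $F$ is $-yM+O(\ln^2p/p)$. Writing $d$ for the distance from $yM$
to $2\pi\mathbb Z$, we obtain
\[
|\Psi^0(pu)|\le C\exp(-ph-cy^2-cpd^2).
\]
The integral thus concentrates on a sequence of saddle points, and this
bound allows us to sum their contributions by dominated convergence.

Lemma~\ref{fixed}(i) gives $\theta M=\ln\alpha+O(1/p)$ and
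\[
pZ/M=\alpha p+2b\,q(b)-b^{-2}+o(1)=\kappa+o(1).
\]
Near the $n$-th saddle write $yM=2\pi n+v/\sqrt p$ and
$w_n=\ln\alpha-2\pi in$. At fixed $n$ and $v$ we have
$W(u)\to1+(\alpha-1)/b^2=2$. By (\ref{PsiF}) and (\ref{gaussform}),
\[
\Psi^0(pu)=\exp\Big[p(\alpha-1)-\kappa w_n-\frac{\alpha v^2}2
+\frac{s^2w_n^2}{2}+o(1)\Big].
\]
Since $dy=(b+o(1))\,dv/\sqrt p$, Eq.~(\ref{ImR}) becomes
\[
-\Im R_1=b\sqrt{\frac{2\pi p}\alpha}\;e^{-ph}\,\alpha^{-x^2}
\Big(\sum_{n\in\mathbb Z}e^{2\pi in\kappa+s^2w_n^2/2}+o(1)\Big).
\]
The sum equals $e^{(s\ln\alpha)^2/2}\Theta_s(\kappa-s^2\ln\alpha)$. It is
bounded below by a positive constant, because $\Theta_s$ is a sum of
Gaussians. As $b^2=\alpha-1$, this proves (ii).
\end{proof}

We note a consequence for later use. Let $\zeta_0$ satisfy
$|\zeta_0-b|\le\delta/2$, $\Im\zeta_0\ge0$ and $\Im Z(\zeta_0)\ge0$. Since
$|Z'|\le3$ near $\zeta_0$, the disc of radius $1/(4p)$ around it is
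admissible. By Cauchy's estimate,
\begin{equation}
|R_1'(\zeta)|\le Cp^2e^{-ph+Cp|\zeta_0-b|}
\qquad\mbox{for }|\zeta-\zeta_0|\le1/(8p).
\label{R1prime}
\end{equation}

\section{Control of the approximation}
\label{control}

We return to the true solution $\Psi$ of (\ref{RBeq}), with $\zeta=z-m(z)$.
Put $\eta=\Im z$ and
\[
f(u)=\E\,e^{-iug},\qquad
\psi(v)=\Psi(-iv)=e^{izv+p(f(v/p)-1)},\qquad
\cE=\int_V^\infty|\psi(v)|\,dv .
\]
The quantity $\cE$ bounds the part of the contour that we discard.

\subsection{High frequencies}

The trivial bound $\cE\le e^{-V\eta}/\eta$ will suffice in the tail. At the
edge $\eta$ must be exponentially small, and we need more.

\begin{lemma}
\label{high}
Suppose that $\eta\ge e^{-p/2}$, that $\zeta$ and $m$ are within $3\delta$
of $1$, and that
\begin{equation}
f(y)=\exp\Big[-iym-\frac{y^2}{2p\zeta^6}
+O\big((1+y^2)p^{-1.4}\big)\Big]\qquad\mbox{for }0\le y\le U .
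\label{fgauss}
\end{equation}
Then $\cE\le2e^{-0.49p}$.
\end{lemma}

\begin{proof}
We first bound $\psi$ on $[0,V]$. Since $\Im m<0$ and $\delta$ is small,
$|f(y)|\le\exp(-0.45y^2/p+Cp^{-1.4})$ for $y\le U$. Hence $|f|\le0.01$ on
$[U/4,U]$, and $|\psi(py)|\le e^{-c\ln^2p}$ for $\ln p\le y\le U$.

For $y\le\ln p$, the argument of $f$ is $-y\Re m+O(\ln^2p/p)$. Let $d$ be
the distance from $y\Re m$ to $2\pi\mathbb Z$. The inequality
$1-\max(\cos\gamma,0)\ge\gamma^2/\pi^2$ for $|\gamma|\le\pi$ gives
\[
|\psi(py)|\le2\exp\big(-0.4\,y^2-pd^2/20\big).
\]
We may assume $|\Re m-1|\le0.04$. The $k$-th peak of this bound, $k\ge1$,
then lies beyond $y=6k$. It contributes at most
$17\sqrt p\,e^{-14k^2}+e^{-cp}$ to $\int|\psi|\,dv$. The peak at the origin
has width $\sqrt p\ll U$ in $v$. Consequently
\begin{equation}
\int_{U/2}^{2p}|\psi|\,dv=o(1),\qquad
\int_{U/2}^{V}|\psi|\,dv\le2\cdot10^{-5}\sqrt p .
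\label{psiL1}
\end{equation}

Next we bound $f$ in terms of $\psi$, using a real random variable as in
Lloyd's model~\cite{Lloyd}. Given $Y$, let $\hat Y$ have the Cauchy law with
centre $\Re Y$ and half-width $\Im Y$. Bounded holomorphic functions on the
upper half-plane have the same mean at $\hat Y$ as at $Y$. Thus
$\psi(v)=\E\,e^{iv\hat Y}$ and $f(u)=\E\,e^{-iu/\hat Y}$ for $u,v\ge0$. By
(\ref{fgauss}), $\psi(v)=e^{i\zeta v}+o(1)$ for bounded $v$. So
$|\hat Y-1|\le0.05$ with probability at least $0.995$, if $\delta$ is small.

Take a smooth unimodal $\chi$ with values in $[0,1]$, equal to $1$ on
$[0.95,1.05]$ and supported in $[0.9,1.1]$. Write
$\chi(t)e^{-iu/t}=\int\hat\chi_u(v)e^{ivt}dv$. The phase $u/t+vt$ in the
inverse transform has second derivative at least $1.5u$. Van der Corput's
lemma~\cite[Ch.~VIII]{Stein} states that
$|\int\chi e^{i\gamma}|\le8(\min|\gamma''|)^{-1/2}\int|\chi'|$, so
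$|\hat\chi_u(v)|\le3u^{-1/2}$. For $v\notin[u/2,2u]$ the phase is not
stationary, and two integrations by parts give
$|\hat\chi_u(v)|\le C(u+|v|)^{-2}$. Therefore
\begin{equation}
|f(u)|\le0.005+\frac3{\sqrt u}\int_{u/2}^{2u}|\psi|\,dv+\frac Cu .
\label{recursion}
\end{equation}

We claim that $|f(u)|\le0.01$ for $U/4\le u\le e^p$. This is known for
$u\le U$. For $U\le u\le p$ and for $p\le u\le V/2$ it follows from
(\ref{recursion}) and the two bounds in (\ref{psiL1}), respectively. For
$V/2\le u\le e^p$ we argue by induction on the scale of $u$. The integral
in (\ref{recursion}) involves $f$ only on $[U/4,2u/p]$, so its integrand is
at most $e^{-0.99p}$. The middle term is then at most $5e^{-0.49p}$, which
proves the claim.

Thus $|\psi(v)|\le e^{-0.99p-\eta v}$ for $V\le v\le pe^p$. Beyond this
range we use $|\psi(v)|\le e^{-\eta v}$, and the lemma follows.
\end{proof}

\subsection{A closed equation for the resolvent}

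Let $\zeta_{\rm sc}(z)$ be the root of $\zeta+1/\zeta=z$ outside the unit
disc.

\begin{proposition}
\label{closed}
Let $|\Re z-b-1/b|\le\delta_1$ and $\eta=\Im z\le\delta_1$. Suppose that
either
\begin{itemize}
\item[(a)] $\eta\ge p^{-0.515}$, and put $\Delta=e^{-p^{1.004}}$; or
\item[(b)] $b\le1+\delta$ and $\eta\ge e^{-p/2}$, and put
$\Delta=e^{-0.48p}$.
\end{itemize}
Then $\zeta=z-m(z)$ is admissible, $|\zeta-b|\le\delta/2$,
$|\zeta-\zeta_{\rm sc}(z)|\le Cp^{-1/2}$, and
\begin{equation}
\big|z-Z(\zeta)-R_1(\zeta)\big|\le e^{p^{0.9}}|\omega_1|^2+\Delta .
\label{closedeq}
\end{equation}
\end{proposition}

\begin{proof}
Define the entire function $\tilde\Psi=\exp(-\zeta\lambda+K_\cI\Psi)$. Since
$|B|\le1$ on the negative axis, the exponents of $\Psi$ and $\tilde\Psi$
differ on $\cI$ by at most $2V\cE$. Let
\[
\tilde\omega=\tilde\Psi\,d\lambda\big|_{\cH\cup\cH'}
+(\Psi-\tilde\Psi)\,d\lambda\big|_{\cI}.
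\]
By Cauchy's theorem, $\Psi\,d\lambda|_\cI$ and
$\tilde\Psi\,d\lambda|_\cL+\tilde\omega$ give the same integral to every
entire function. Hence $\tilde\Psi$ solves (\ref{source}) with source
$\tilde\omega$, and
$m=\int_\cL\tilde\Psi\,d\lambda+\int d\tilde\omega+O(\cE)$.

Consider the conditions
\begin{equation}
|\zeta-b|\le\delta/2,\qquad\|\tilde\Psi-e^{-b\lambda}\|\le r_0,\qquad
|\tilde\omega|+\cE\le e^{-p^{0.9}} .
\label{hyp}
\end{equation}
All three quantities are continuous in $z$. We show that the inequalities
are strict at $\eta=\delta_1$, and that they remain strict as $\eta$ is
lowered at fixed $\Re z$.

\emph{Starting point.} For $\eta=\delta_1$ the variable $g$ is bounded, so
(\ref{cavity}) gives $\E|Y-\zeta|^2=O(1/p)$. Thus $g-1/\zeta\to0$ in mean
square and $\zeta=\zeta_{\rm sc}(z)+o(1)$. Also
$|\zeta_{\rm sc}-b|\le C\sqrt{\delta_1}\le\delta/4$. For
$\lambda=p(t-iy)\in\cR$,
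\[
|\Psi(\lambda)|\le e^{-py\delta_1}\,\E\,e^{-pt\Re Y}
\le\exp p\big[-y\delta_1+\Phi(t)+t\,(C\sqrt{\delta_1}+o(1))\big],
\]
and $\Psi(\lambda)=e^{-\zeta\lambda}+o(1)$ for bounded $\lambda$. For
$\lambda\in\cR$ and $v\ge V$ we have
$|B(-iv\lambda/p)|\le e^{3v/\sqrt p}$. Together with
$|\psi(v)|\le e^{-\delta_1v}$, this shows that
$\tilde\Psi=\Psi\,(1+O(e^{-cV}))$ on $\cR$. It follows that
$|\tilde\omega|+\cE\le e^{-cp}$, and by dominated convergence
$\|\tilde\Psi-e^{-b\lambda}\|\le C\sqrt{\delta_1}+o(1)<r_0$.

\emph{Continuation.} Suppose that (\ref{hyp}) holds on the vertical segment
from the starting point down to $z$. By Lemma~\ref{fixed},
$\tilde\Psi=\Psi^{\tilde\omega}$, so the second inequality is strict, and
\begin{equation}
z=Z(\zeta)+R(\tilde\omega)+O(\cE)=Z(\zeta)+O(e^{-p^{0.85}}).
\label{rough}
\end{equation}
In particular $\zeta+1/\zeta=z+O(1/p)$, so $\zeta$ is within $Cp^{-1/2}$ of
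$\zeta_{\rm sc}$ or of $1/\zeta_{\rm sc}$. The two roots are further apart
than $2Cp^{-1/2}$ unless $|z-2|=O(1/p)$, and $|z-2|$ decreases along the
segment. By continuity, $|\zeta-\zeta_{\rm sc}|=O(p^{-1/2})$. So the first
inequality is strict. Since $\Im\zeta>0$, Eq.~(\ref{rough}) also shows that
$\zeta$ is admissible.

In case (a), $\cE\le p\,e^{-p^{1.005}}$. In case (b), we compare the
exponents of $\Psi$ and $\Psi^0$ on $\cI$. By Lemma~\ref{fixed}(ii) and
(\ref{rough}), $f(y)=F(-iy)+O(e^{-p^{0.8}})$ for $0\le y\le U$, and
$m=M+O(e^{-p^{0.85}})$. As $|F(-iy)|\ge e^{-CU}$, Lemma~\ref{gauss} implies
(\ref{fgauss}). Lemma~\ref{high} then gives $\cE\le2e^{-0.49p}$.

Finally, $\tilde\Psi=\Psi^0(1+O(e^{p^{0.8}}|\tilde\omega|))$ on $\cR$. Using
Lemma~\ref{saddle}(i) on $\cH'$, we get
\[
|\tilde\omega-\omega_1|\le Ce^{p^{0.8}}|\tilde\omega|\,|\omega_1|
+4V^2\cE+Cp\,e^{-p/2-V\eta}.
\]
Since $|\omega_1|\le e^{-cp}$, the factor $|\tilde\omega|$ on the right may
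be replaced by $|\omega_1|$, at the cost of doubling the right-hand side.
Hence $|\tilde\omega|+\cE\le e^{-cp}$ and the third inequality is strict.
This establishes (\ref{hyp}) on the whole segment. The same bound, with
Lemma~\ref{fixed}(ii) and (\ref{rough}), gives (\ref{closedeq}).
\end{proof}

\section{Density of states}
\label{density}

\subsection{The band edge}

Take $b_{\max}=2$ and base point $1$. By Lemma~\ref{fixed}(i) and
Rouch\'e's theorem, $Z$ has a single critical point $\zeta_*$ in the disc
$|\zeta-1|\le0.9\delta$. It is real, and
\[
\zeta_*=1+\frac5{2p}+O(p^{-2}),\qquad
E_0:=Z(\zeta_*)=2+\frac1p+O(p^{-2}).
\]
Since $q(1)=5/2$, Lemma~\ref{saddle}(ii) applies at $\zeta_*$. We define
\begin{equation}
E_*=E_0+\Re R_1(\zeta_*),
\label{Estar}
\end{equation}
so that $R_1(\zeta_*)=E_*-E_0-i\Gamma_*(1+o(1))$ and
$E_*-E_0=O(p\,(e/4)^p)$.

The function $2Z/E_0-2$ vanishes in the disc only at $\zeta_*$, to second
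order. So it has a holomorphic square root, close to
$\zeta^{1/2}-\zeta^{-1/2}$. Equating this root to
$\beta^{1/2}-\beta^{-1/2}$ defines a holomorphic function $\beta(\zeta)$,
real on the real axis, such that
\begin{equation}
\beta+\frac1\beta=\frac{2Z(\zeta)}{E_0},\qquad
\beta=\zeta-\frac{q(\zeta)}p+O(p^{-2}).
\label{beta}
\end{equation}
The expansion holds on the boundary of the disc by (\ref{q}), and inside
by the maximum principle. For $|\zeta-1|\le\delta/2$ it follows that
$\Im\beta=(1+O(1/p))\Im\zeta$ and $Z'=(1+O(1/p))(1-\beta^{-2})$.

Choose $\delta_0\le\delta_1/4$ so small that $b\le1+\delta/4$ and
$h\le0.39$ for $2\le x\le2+3\delta_0$. Let
\[
z=xE_*/2+i\eta,\qquad|x-2|\le3\delta_0,\qquad
e^{-p/2}\le\eta\le e^{-0.46p}.
\]
We shall prove that
\begin{equation}
-\frac1\pi\Im m(z)=(1+o(1))\,\varrho(x).
\label{poisson}
\end{equation}
We have $-\Im m=\Im\zeta-\eta$ and $\varrho\ge e^{-0.4p}\gg\eta$. It
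therefore suffices to show that $\Im\zeta=(1+o(1))\pi\varrho$. By
Proposition~\ref{closed}(b) and (\ref{beta}),
\begin{equation}
\beta+1/\beta=x',\qquad x'=x+O(e^{-cp}),\qquad\Im\beta>0 .
\label{xprime}
\end{equation}
There are three cases.

\emph{Inside the band: $x\le2-p^{-7/2}$.} Eq.~(\ref{xprime}) gives
$\Im\beta=\frac12\sqrt{4-x^2}\,(1+o(1))$, as required.

\emph{At the edge: $|x-2|\le p^{-7/2}$.} Now
$|\zeta-\zeta_*|\le Cp^{-7/4}$. By (\ref{R1prime}),
\[
R_1(\zeta)-R_1(\zeta_*)=O\big(p^{1/4}(e/4)^p\big)=o(\Gamma_*).
\]
The right-hand side of (\ref{closedeq}) is also $o(\Gamma_*)$. Hence
\[
x'=\frac2{E_0}\big(z-R_1(\zeta_*)+o(\Gamma_*)\big)
=x+i\Gamma_*+o(\Gamma_*).
\]
The root with positive imaginary part is
$\beta=\frac12(x'+\sqrt{x'^2-4})$. In this window
$\Gamma(x)=(1+o(1))\Gamma_*$, so
$x'^2-4=x^2-4+4i\Gamma(x)+o(\Gamma_*)$. The function $\Im\sqrt w$ is
positive and harmonic in the upper half-plane. By Harnack's inequality, the
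error $o(\Gamma_*)$ changes it only by a factor $1+o(1)$. The term $\Im x'$
is negligible, and again $\Im\beta=(1+o(1))\pi\varrho$.

\emph{Beyond the edge: $x\ge2+p^{-7/2}$.} Along the vertical segment from
$\Im z=\delta_1$ down to $z$, the value of $\beta+1/\beta$ has real part
larger than $2$. So $\beta$ stays on the branch $\zeta_{\rm sc}$, on which
it starts. With $x=b+1/b$ this gives
\[
\beta=b+O(e^{-cp}),\qquad\zeta=b+q(b)/p+O(p^{-2}),\qquad
\Im\zeta=O(e^{-cp}).
\]
We apply Proposition~\ref{closed}(b) again, now with base point $b$. By
Lemma~\ref{fixed}(i) this changes $Z'$ by $O(p^{-2})$. Since
$b-1\ge cp^{-7/4}$, we still have $Z'(\Re\zeta)=(1+o(1))(1-b^{-2})$. Take
the imaginary part of (\ref{closedeq}), and use (\ref{R1prime}) and
Lemma~\ref{saddle}(ii). The result is
\[
(1+o(1))\,(1-b^{-2})\Im\zeta=(1+o(1))\,\Gamma(x)/b+\eta+O(e^{-0.47p}).
\]
As $b-1/b=\sqrt{x^2-4}$, we obtain
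$\Im\zeta=(1+o(1))\,\Gamma(x)/\sqrt{x^2-4}=(1+o(1))\pi\varrho$. This
completes the proof of (\ref{poisson}).

\subsection{The tail}

Now let $2+\delta_0/2\le x\le X+1$ and $E=xE_*/2$. We take $b_{\max}=X+1$
and the base point $b$ with $x=b+1/b$. Here the density can be much smaller
than $e^{-p/2}$, so we smooth it with a Gaussian. We shall prove that
\begin{equation}
\nu*\varphi_\sigma(E)=(1+o(1))\,\varrho(x)\qquad\mbox{for }
p^{-1.01}\le\sigma\le p^{-1.005}.
\label{gaussian}
\end{equation}
Put $\eta=p^{-0.515}$. Since $\varphi_\sigma$ is entire,
\begin{equation}
\nu*\varphi_\sigma(E)=-\frac1\pi\Im\int_{\mathbb R+i\eta}
\varphi_\sigma(z-E)\,m(z)\,dz .
\label{contour}
\end{equation}
Let $Q$ be the rectangle $|\Re z-E|\le p^{-1/2}$, $0\le\Im z\le\eta$. On its
upper side $|\varphi_\sigma(z-E)|\le e^{p^{0.99}}$. On its vertical sides,
and on the rest of the line $\mathbb R+i\eta$, the Gaussian is at most
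$e^{-cp^{1.01}}$, and these parts are negligible.

Since $b-1$ is bounded below, $Z$ is invertible near $b$. Let $\zeta_0(z)$
be its inverse. On $Q$ we have $|\zeta_0-b|\le Cp^{-1/2}$ and
$\Im\zeta_0\ge0$, so the function
\[
m_1(z)=z-\zeta_0+R_1(\zeta_0)/Z'(\zeta_0)
\]
is holomorphic there. On the upper side of $Q$,
Proposition~\ref{closed}(a) with (\ref{R1bound}) and (\ref{R1prime}) gives
$m=m_1+O(e^{-2ph+o(p)})$. We may thus replace $m$ by $m_1$ in
(\ref{contour}) and move the contour to the lower side of $Q$:
\[
\nu*\varphi_\sigma(E)=\frac1\pi\int_{|t|\le p^{-1/2}}\varphi_\sigma(t)\,
\frac{-\Im R_1(\zeta_0(E+t))}{Z'(\zeta_0(E+t))}\,dt+o(e^{-ph}).
\]
By (\ref{R1bound}), the range $|t|>p^{-1.002}$ contributes $o(e^{-ph})$. In
the remaining range, (\ref{Zq}) gives $\zeta_0=b+q(b)/p+o(1/p)$. By
Lemma~\ref{saddle}(ii) the ratio in the integral is then
$(1+o(1))\Gamma(x)/\sqrt{x^2-4}$. This proves (\ref{gaussian}).

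\subsection{From smoothed densities to intervals}

Eqs.~(\ref{poisson}) and (\ref{gaussian}) give $\nu*k_\sigma$, where
$k_\sigma$ is the Cauchy or the Gaussian kernel of width $\sigma$. We use
each at two widths $\sigma_1\ll\sigma_2$, both much smaller than a length
$l$:
\[
(\sigma_1,\sigma_2,l)=\big(e^{-p/2},e^{-0.46p},e^{-0.45p}\big)
\quad\mbox{or}\quad\big(p^{-1.01},p^{-1.005},1/(p\ln p)\big).
\]
In the corresponding range of $x$, the function $\varrho$ changes by a
factor $1+o(1)$ over distances of order $l$. Indeed, $\ln\Gamma$ is
Lipschitz in $b$ with constant $Cp$, and $b$ is H\"older of order $1/2$ in
$x$ and Lipschitz away from $x=2$. At the edge one also uses Harnack's
inequality and $l\ll\Gamma$.

Let $A$ be an interval of values of $E$, of length of order $l$. Let $A^\pm$
be obtained by moving its endpoints outward or inward by $\sigma_2$. For
both kernels, $k_{\sigma_1}(t)\le o(1)\,k_{\sigma_2}(t)$ when
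$|t|\ge\sigma_2$. Therefore
\[
(1-o(1))\,\nu(A)\le\int_{A^+}\nu*k_{\sigma_1},\qquad
\int_{A^-}\nu*k_{\sigma_1}\le\nu(A)+o(1)\int_{A^-}\nu*k_{\sigma_2}.
\]
All three integrals equal $(1+o(1))|A|\varrho$, and hence so does $\nu(A)$.
Every interval allowed in the Theorem is a union of such intervals, of one
kind or the other. Since $E_*/2\to1$, the Theorem is proved. \qed

\subsection{Comparison with the single defect approximation}

Fix $x>2$ and let $\pi_k=e^{-p}p^k/k!$. By Stirling's formula and
$d\kappa/dx=(1+o(1))\,2pb^2/\sqrt{x^2-4}$, Eq.~(\ref{main}) can be written
as
\begin{equation}
\varrho(x)=(1+o(1))\,\frac{d\kappa}{dx}\sum_k\pi_k\,\varphi_s(\kappa-k).
\label{mixture}
\end{equation}
Each connectivity $k$ contributes a Gaussian peak of weight $\pi_k$, centred
where $\kappa=k$. The width $s$ is the one found for the extreme eigenvalues
of finite matrices in~\cite{ADK2}.

In~\cite{SC} the {\sc ema} resolvent $\sigma_{\rm e}$ solves a cubic
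equation equivalent to
$\mu=1/\sigma_{\rm e}+p\sigma_{\rm e}/(1-\sigma_{\rm e}^2)$. The {\sc sda}
has delta peaks where $\sigma_{\rm e}=\mu/k$, with weights
$\pi_k/(1-k\sigma_{\rm e}')$. Expanding in $1/p$, one finds that
$\sqrt p\,\sigma_{\rm e}$ agrees with $M$ up to $O(p^{-2})$. The peaks are
therefore at $\kappa=k+o(1)$, in the right place. Their weights, however,
are
\[
(1+o(1))\,\frac{\alpha-2}{2(\alpha-1)}\;\pi_k .
\]
The {\sc sda} thus loses a factor $2(\alpha-1)/(\alpha-2)$, which exceeds
$2$ everywhere and diverges at the edge.

This factor has a simple geometric reading. Its inverse is the weight that
the localized eigenvector puts on the defect itself, and the {\sc sda}
counts only that site. In the proof it appears as the product of the value
$W=2$ at the saddle points and the response $1/Z'$ of the medium. The
discrepancy has the sign seen in the numerical data of~\cite{SC}, although
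an asymptotic theorem makes no quantitative claim at their value $p=10$.

\section{Conclusions}

For large connectivity, the density of states near and beyond the band
edge is given by the single expression (\ref{main}), with a relative error
that tends to zero. The sharp edge of the {\sc ema} is replaced by the
profile (\ref{crossover}), of width $\sqrt p\,\Gamma_*\approx
0.179\,p\,(e/4)^p$ in the original variable $\mu$. The delta peaks of the
{\sc sda} are replaced by the heavier Gaussian peaks (\ref{mixture}). Both
effects come from one exponentially small imaginary term in the closed
equation (\ref{closedeq}).

The theorem is asymptotic in $p$, with $\mu/\sqrt p$ bounded, and does not
cover the limit $\mu\to\infty$ at fixed $p$. The centre $E_*$ of the edge is
defined by a convergent iteration and not by a closed formula. We have also
said nothing rigorous about eigenvectors. It would be interesting to know
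whether their structure changes on the same scale $\Gamma_*$.

\end{document}
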